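# Infinitely many single-round sinks at homoclinic tangencies of any finite order and in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muni, McLachlan and Simpson showed that a quadratic homoclinic tangency of a planar map can have infinitely many stable single-round periodic orbits only at a neutral saddle, and that this has codimension three or four. We prove necessary conditions for corank-one tangencies of any finite order, in any dimension and with any spectrum. For real saddles with one unstable direction we give a criterion that is necessary and sufficient apart from boundary cases. In every dimension at least three, the phenomenon is residual on certain surfaces of codimension two, and the saddle need not be neutral. We also prove that it occurs in a three-dimensional quadratic Hénon family.

## 1. Previous results and what is new

A periodic orbit is *single-round* if it follows a given homoclinic orbit once per period. Near a generic planar tangency, all long single-round orbits are unstable [3].

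To my knowledge, the best result for general smooth maps is that of Muni, McLachlan and Simpson [1], whose sequel [2] unfolds it. It concerns a **quadratic** tangency of a **planar** map with multipliers $\lambda_1,\sigma$. Infinitely many stable single-round orbits require $|\lambda_1\sigma|=1$ and a "global resonance". If $\lambda_1\sigma=1$, they also require a relation $a_1+b_1=0$ between normal form coefficients. Together with open inequalities, these conditions are sufficient. Area-preserving and piecewise-linear maps had been treated earlier; see [4, 5].

The paper [1] leaves open higher-order tangencies, higher dimensions, and finding the phenomenon in a previously studied family. We address all three.

- **Theorem 1** extends the main necessity theorem of [1] to all dimensions, spectra and finite orders.
- **Theorem 2** gives the criterion for real saddles. The condition $a_1+b_1=0$ disappears at higher orders, and new conditions appear in higher dimensions.
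- **Theorem 3** lowers the codimension from three to two, in the Baire sense, in every dimension at least three. Two is optimal. In two of the three mechanisms, the multipliers need satisfy no relation.
- **Theorem 4** finds the phenomenon in the three-dimensional Hénon (Mirá) map studied in [6, 15].

Newhouse-type theorems, from [8] to [9, 10], produce infinitely many sinks using secondary or flat tangencies of sectionally dissipative saddles. They concern a different situation. By Theorem 1, a finite-order tangency of such a saddle never has infinitely many single-round sinks.

Three ideas are borrowed. The boundary value description of orbits is Shilnikov's [16]. Rescaling to Hénon-like maps follows [4, 6, 7]. Varying a modulus along the bifurcation surface to accumulate periodic orbits follows [11, 12, 13].

## 2. Setting and statements

Let $f$ be a $C^\infty$ map of $\mathbb R^{s+u}$ with a hyperbolic saddle $O$ and a homoclinic orbit $\Gamma$. Assume $f$ is locally invertible along $\Gamma\cup\{O\}$. Write $L=Df(O)=\operatorname{diag}(A,B)$, with stable coordinates $x\in\mathbb R^s$ and unstable coordinates $y\in\mathbb R^u$. Let $\lambda$ and $1/\gamma$ be the spectral radii of $A$ and $B^{-1}$, and put
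$$\theta=\max(\lambda,1/\gamma),\qquad J=|\det B|.$$

We use the finitely smooth normal form theorem (Sternberg, Takens, Belitskii, Samovol; see [14]):

> Let $f_\varepsilon$ be a $C^\infty$ family with $f_0=f$, and let $r<\infty$. Near $O$ and $\varepsilon=0$ there are coordinates, jointly $C^r$ in the point and $\varepsilon$, in which $f_\varepsilon$ is a polynomial map $T_0$ of bounded degree that fixes $0$ and commutes with the semisimple part of $Df_0(O)$.

Fix such a *normal chart* with $r$ large. The local invariant manifolds are $\{y=0\}$ and $\{x=0\}$. Choose points $(0,y^*)$ and $(x^*,0)=f^m(0,y^*)$ of $\Gamma$ close to $O$. Near $(0,y^*)$ write $f^m=(P,Q)$ and $q(y)=Q(0,y)$. In this section, derivatives of $P,Q,q$ are taken at that point.

**The tangency.** We assume it has corank one, that is, $\operatorname{rank}Dq=u-1$. This is automatic for a tangency in dimension two or three. The adjugate matrix then factors as $\operatorname{adj}Dq=v_uw_u$, where the column $v_u$ spans $\ker Dq$ and the row $w_u$ annihilates $\operatorname{im}Dq$. If $u=1$, take $v_u=w_u=1$ and write $B=\sigma$. Put
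$$v_s=P_yv_u,\qquad w_s=w_uQ_x .$$
Thus $v_u,v_s$ are the common tangent of $W^u$ and $W^s$ at the two chosen points, and $w_u,w_s$ describe their common conormal.

Let $\Pi$ be a projection onto $\ker w_u$. The set $\{\Pi q=0\}$ is a curve $\mathsf y(t)$ with $\mathsf y(0)=y^*$ and $\mathsf y'(0)=v_u$. We assume the tangency has finite *multiplicity* $n\ge2$:
$$g(t):=w_uq(\mathsf y(t))=d\,t^n+O(t^{n+1}),\qquad d\ne0.$$
Quadratic tangencies have $n=2$. Put $\nu=n/(n-1)$.

**Single-round orbits.** An orbit segment $(x_j,y_j)_{j=0}^k$ near $O$ is determined by $x=x_0$ and $y=y_k$ (see §3). Write $x_k=X_k(x,y)$ and $y_0=Y_k(x,y)$. An *$\mathrm{SR}_k$ orbit* is the orbit of period $k+m$ given by a solution of
$$x=P(X_k,y),\qquad Y_k=Q(X_k,y) \tag{1}$$
in a fixed small neighbourhood of $(x^*,y^*)$. Since $y^*$ is an isolated zero of $q$, such solutions tend to $(x^*,y^*)$ as $k\to\infty$, as is assumed in [1].

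An orbit is a *sink* if all its multipliers have modulus $<1$. It is *weakly stable* if they all have modulus $\le1$. Lyapunov stable orbits are weakly stable. "Infinitely many" will mean "for infinitely many $k$".

**Notation.** We write $a_k=\tilde O(b_k)$ if $a_k=O(e^{\kappa k}b_k)$ for every $\kappa>0$. For families, rates inside $\tilde O$ are frozen at $\varepsilon=0$, and the bound is uniform on a neighbourhood of $0$ that may depend on $\kappa$.

### Necessary conditions

**Theorem 1.** Suppose that for infinitely many $k$ there is an $\mathrm{SR}_k$ orbit, and that the multipliers of these orbits are uniformly bounded. Then along these $k$,
$$w_sA^kx^*-w_uB^{-k}y^*=\tilde O(\theta^{\nu k}), \tag{2}$$
$$|w_sA^kv_s|+|w_uB^{-k}v_u|=O(J^{-k})+\tilde O(\theta^{\nu k}). \tag{3}$$

In the plane, (2) forces $|\lambda_1\sigma|=1$ and $(\lambda_1\sigma)^kQ_xx^*=y^*$. This is Theorem 1 of [1], now for every $n$. Finite multiplicity cannot be dropped (§6.3).

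Let $\pi_s,\pi_u$ be the spectral projections for the *leading* eigenvalues, those of modulus $\lambda$ and $\gamma$. Call $\Gamma$ *regular* if each leading group is a simple real eigenvalue or a simple nonreal pair, and $\pi_sx^*$, $w_s\pi_s$, $\pi_uy^*$, $w_u\pi_u$ are nonzero. These are generic conditions, and they always hold in the plane.

Call $\Gamma$ *$s$-radial* if the leading stable eigenvalues are nonreal and $\pi_sv_s\in\mathbb R\,\pi_sx^*$. Call it *$u$-radial* if the leading unstable eigenvalues are nonreal and $\pi_uv_u\in\mathbb R\,\pi_uy^*$.

**Corollary.** If a regular tangency has infinitely many weakly stable single-round orbits, then one of the following holds:

1. $\lambda\gamma=1$;
2. $\lambda\gamma>1$ and $\Gamma$ is $s$-radial;
3. $\lambda\gamma<1$ and $\Gamma$ is $u$-radial.

Each alternative is one equation in addition to the tangency. So the codimension is at least two in every dimension.

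### Real saddles

Let $u=1$. Suppose the eigenvalues of $A$ of modulus at least $\lambda^\nu$ are real and simple, with
$$\lambda=|\lambda_1|>\dots>|\lambda_p|>\lambda^\nu.$$
Let $x_1,\dots,x_p$ be their eigencoordinates, put $\ell_i=\partial_{x_i}Q$, and assume $\ell_1x_1^*\neq0$. In the plane all this is automatic, with $p=1$.

Let $\lambda_1a_1$ be the coefficient of $x_1^2y$ in the $x_1$-component of $T_0$. Let $\sigma b_1$ be the coefficient of $x_1y^2$ in its $y$-component. Both vanish unless $\lambda_1\sigma=1$. Put
$$C=\frac{y^*}{x_1^*}\,\partial_yP_1,\qquad E=\frac{y^*}{\ell_1}\,\partial_{x_1}\partial_yQ,$$
$$\Delta=(1-C-E)^2-4d\,m_0,\qquad m_0=\ell_1x_1^*\,\partial_{x_1}P_1+\tfrac12x_1^{*2}\,\partial_{x_1}^2Q .$$

**Theorem 2.** Fix a parity of $k$ and consider these conditions.

- **(R1)** $|\lambda_1\sigma|=1$ and $(\lambda_1\sigma)^k\ell_1x_1^*=y^*$.
- **(R2)** $\ell_ix_i^*=0$ for $2\le i\le p$.
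- **(R3)** $a_1+b_1=0$ if $n=2$.
- **(S)** $|C|<1$. If $n=2$, also $0<\Delta<4(1-C)^2$. If $n\ge3$, also
$$|E|<1-C\qquad\text{or}\qquad 1-C<E<\tfrac{n+1}{n-1}(1-C),$$
where the second option is allowed only if $n$ is even or $d\sigma^k<0$.

If all four hold, there is an $\mathrm{SR}_k$ sink for every large $k$ of that parity. Conversely, weakly stable $\mathrm{SR}_k$ orbits for infinitely many $k$ of that parity imply (R1)–(R3), and (S) with non-strict inequalities.

The codimension is thus $n+p$, with one more when $n=2$ and $\lambda_1\sigma=1$. For example, planar cubic tangencies give a second mechanism of codimension four, with no condition on $a_1,b_1$.

### Saddle-foci

Now let $n=2$. We define three types of tangency, each with an invariant $\mathcal I$.

In types (a) and (b), $u=1$, $\Gamma$ is regular, and $A=\lambda R_\varphi$ on the leading stable plane. Here $R_\vartheta$ is rotation by $\vartheta$, and $0<\varphi<\pi$.

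**Type (a).** Assume $\lambda\gamma=1$. Put $G(\vartheta)=w_sR_\vartheta\pi_sx^*/y^*$ and $C(\vartheta)=w_sR_\vartheta\pi_sv_s$, and assume $\max G\neq1$. Set
$$\mathcal I=\min\{|C(\vartheta)|:G(\vartheta)=1\},\qquad \min\emptyset=\infty.$$

**Type (b).** Assume $\lambda^2<1/\gamma<\lambda$, that all non-leading stable eigenvalues have modulus $<1/\gamma$, and that $\pi_sv_s=c\,\pi_sx^*$ for some real $c$. Set $\mathcal I=|cy^*|$.

**Type (c).** Assume $u=2$, $\lambda\gamma^2<1$, and $\Gamma$ is $u$-radial. Identify $\mathbb R^2$ with $\mathbb C$ so that $B=\gamma e^{\mathrm i\varphi}$, and let complex numbers act as real matrices. The map $q$ is a fold: its critical set is a curve transverse to $v_u$. Let $\dot y$ be tangent to this curve and put $\beta=Dq\,\dot y$. Set $\mathcal I=|\tau^*|/2$, where
$$\tau^*=1+\operatorname{tr}\left[\frac{y^*}{\beta}\left(D^2q(\dot y,\cdot)-\frac{D^2q(\dot y,\dot y)}{2\beta}\,Dq\right)\right]. \tag{4}$$

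Each type is defined by open conditions, the tangency, and one further equation.

**Theorem 3.**

1. If $\mathcal I(f)>1$, weakly stable $\mathrm{SR}_k$ orbits exist for only finitely many $k$.
2. Let $(f_\varepsilon,\Gamma_\varepsilon)$ be a smooth finite-parameter family of one fixed type. Suppose $\mathcal I(f_0)<1$ and $\partial\varphi/\partial\varepsilon_1\ne0$ at $0$. Then $f_\varepsilon$ has infinitely many single-round sinks for a residual set of $\varepsilon$ in a cube about $0$. On each line in the cube parallel to the $\varepsilon_1$-axis, the parameters with infinitely many weakly stable single-round orbits have Hausdorff dimension zero.
3. Families of diffeomorphisms as in part 2 exist for each type, in every dimension at least three.

By the Corollary, these three types cover every regular quadratic tangency to a volume-contracting saddle-focus in $\mathbb R^3$ at which the phenomenon could occur, apart from the boundary case $\max G=1$.

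**Theorem 4.** Let
$$H(X,Y,Z)=(Y,\ Z,\ M_0+M_1X+M_2Z-Y^2).$$
There is an analytic curve $\rho\mapsto(M_0,M_1,M_2)$ through $(1.5436\ldots,0,0)$ with the following properties. For all small $\rho\neq0$, the diffeomorphism $H$ has a tangency of type (c). For a residual set of these $\rho$, that tangency has infinitely many single-round sinks.

We do not decide the equality cases in (S) or the case $\mathcal I=1$. We also do not claim that (a)–(c) are the only codimension-two mechanisms in dimension four and above.

## 3. Passage near the saddle

**Lemma 1.** The following hold uniformly near $(x^*,y^*)$.

1. $X_k=A^kx+\tilde O(\theta^{2k})$ and $Y_k=B^{-k}y+\tilde O(\theta^{2k})$, together with derivatives in $(x,y)$.
2. $\det\partial_yY_k=(1+o(1))\det B^{-k}$.
3. If all eigenvalues of $B$ have modulus $\gamma$, the errors in part 1 are also $\tilde O(\lambda^k)$.
4. For a single map as in Theorem 2, with $n=2$ and $|\lambda_1\sigma|=1$,
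$$X_k=A^kx+ka_1\lambda^{2k}x_1^2y\,\mathbf e_1+o(\lambda^{2k}),\qquad Y_k=\sigma^{-k}y-kb_1\lambda^{2k}x_1y^2+o(\lambda^{2k}).$$

*Proof.* Write $T_0=L+N$. A sequence $z_j=(x_j,y_j)$ is an orbit with $x_0=x$ and $y_k=y$ exactly when
$$x_j=A^jx+\sum_{l<j}A^{j-1-l}N^s(z_l),\qquad y_j=B^{j-k}y-\sum_{j\le l<k}B^{j-1-l}N^u(z_l). \tag{5}$$
Use norms with $\|A\|,\|B^{-1}\|<1$. For small $\varrho$ and complex data $|x|,|y|<\varrho$, the right side is a contraction on sequences bounded by $2\varrho$, uniformly in $k$. So there is a unique such solution, and it is holomorphic in the data. We take $|x^*|,|y^*|<\varrho$. By Cauchy's estimates, it suffices to bound the errors without derivatives.

*Rescaling.* Use complex eigencoordinates $z^i$ for the semisimple part of $Df_0(O)$, and let $r_i$ be the moduli of the eigenvalues. Each monomial $z^\alpha$ in component $i$ of $T_0$ satisfies $r^\alpha=r_i$. Hence $T_0$ commutes with all real powers of $\Omega=\operatorname{diag}(r_i)$. Therefore
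$$\zeta_j=\Omega^{k/2-j}z_j$$
is an orbit of $\Omega^{-1}T_0=\hat L+\hat N$. Here $\|\hat L^{j}\|=\tilde O(1)$ for $|j|\le k$. The $i$th boundary value of $\zeta$ is $O(\omega_i)$, where
$$\omega_i=e^{-k|\log r_i|/2}\le\theta^{k/2}.$$

For large $k$, the version of (5) for $\zeta$ is a contraction on sequences bounded by $\theta^{k/3}$, and its solution is $\tilde O(\theta^{k/2})$. For data near zero it corresponds to the solution of (5), by uniqueness. By holomorphy it does so for all data.

Differentiating the equation gives $\partial\zeta_0^u/\partial\zeta_k^u=\hat B^{-k}+\tilde O(\theta^{k/2})$. Taking determinants and undoing the scaling proves part 2.

*Componentwise bounds.* Suppose $\zeta^i_j=\tilde O(\omega_i+\theta^{hk/2})$ for all $i,j$. This holds for $h=1$. A nonlinear monomial in component $i$ is then $\tilde O(\omega^\alpha+\theta^{(h+1)k/2})$, and $\omega^\alpha\le\omega_i$ because $r^\alpha=r_i$. Since $\hat L$ mixes only coordinates with equal $r_i$, the bound holds for $h+1$. After finitely many steps, $\zeta_j^i=\tilde O(\omega_i)$.

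The $i$th component of $X_k$ or $Y_k$ is $\omega_i$ times that of $\zeta_k$ or $\zeta_0$. So the monomial $z^\alpha$ in component $i$ contributes an error
$$\tilde O(\omega_i\omega^\alpha)=\tilde O(e^{-kW/2}),\qquad W=|\log r_i|+\sum_l\alpha_l|\log r_l|.$$
Consider the list consisting of $-\log r_i$ and of each $\log r_l$ repeated $\alpha_l$ times. It sums to zero and has at least three entries, each of absolute value at least $|\log\theta|$. Two entries have the same sign, so $W\ge4|\log\theta|$. This proves part 1.

In part 3 the list must involve a stable eigenvalue, since $\gamma^{|\alpha|}\neq\gamma$. Hence $W\ge2|\log\lambda|$, as required.

In part 4 no eigenvalue has modulus $\lambda^2$. So $W=4|\log\lambda|$ only for lists of four entries $\pm\log\lambda$, which correspond to the terms with coefficients $a_1,b_1$. All other terms contribute $o(\lambda^{2k})$. The bounds above also give $x_{1,j}=\lambda_1^j(x_1+\tilde O(\lambda^k))$ and $y_j=\sigma^{j-k}(y+\tilde O(\lambda^k))$. Substituting these in (5) proves part 4. ∎

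**Independence of the chart.** The relations $r^\alpha=r_i$ imply $\pi_sT_0(x,0)=A\pi_sx$ and $\partial_xT_0^s(0,y)\pi_s=A\pi_s$, and similarly on the unstable side. Thus the leading components of $x^*,y^*,v_s,v_u,w_s,w_u$ are the leading asymptotic coefficients of the orbit, its tangent and its conormal. For example,
$$\pi_sx^*=\lim_{j\to\infty}A^{-j}\pi_sf^j(x^*,0).$$
Such limits are unaffected by the nonlinear part of a coordinate change. So regularity, radiality, and $\mathcal I$ in types (a) and (b) are independent of the chart and the base points. This applies to every member of a family in a common normal chart.

## 4. Proof of Theorem 1 and the Corollary

For an $\mathrm{SR}_k$ orbit, let $\mathcal M$ be the derivative of $f^{k+m}$ and put $\delta_k=\theta^k+|y-y^*|$. Derivatives of $P,Q$ are now evaluated at $(X_k,y)$.

**Lemma 2.** Uniformly for $|\mu|=1$,
$$(1+o(1))\frac{\det(\mathcal M-\mu)}{(-\mu)^{s}\det B^k}=\det Q_y+\mu^{-1}w_sA^kv_s-\mu\,w_uB^{-k}v_u+\tilde O(\theta^k\delta_k). \tag{6}$$

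*Proof.* Parametrise the initial point by $(x,Y_k(x,y))$. The chain rule gives
$$\det(\mathcal M-\mu)\det\partial_yY_k=\det\begin{pmatrix}P_x\partial_xX_k-\mu&P_y+P_x\partial_yX_k\\ Q_x\partial_xX_k-\mu\,\partial_xY_k&Q_y+Q_x\partial_yX_k-\mu\,\partial_yY_k\end{pmatrix}. \tag{7}$$
The upper left block is $-\mu+\tilde O(\theta^k)$. By Lemma 1, its Schur complement is $Q_y+\mathcal E$, where
$$\mathcal E=\mu^{-1}Q_xA^kP_y-\mu B^{-k}+\tilde O(\theta^{2k}).$$
Now use $\det(Q_y+\mathcal E)=\det Q_y+\operatorname{tr}(\operatorname{adj}(Q_y)\mathcal E)+O(\|\mathcal E\|^2)$. Replacing $\operatorname{adj}Q_y$, $Q_x$ and $P_y$ by their values at $(0,y^*)$ costs $\tilde O(\theta^k\delta_k)$. Lemma 1(2) gives the prefactor. ∎

Since $x-x^*=\tilde O(\delta_k)$, Taylor expansion also gives
$$w_u\big(Q(X_k,y)-Y_k\big)=w_uq(y)+w_sA^kx^*-w_uB^{-k}y^*+\tilde O(\theta^k\delta_k). \tag{8}$$
This uses only the first equation of (1).

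*Proof of Theorem 1.* Write $q(\mathsf y(t))=g(t)\mathbf e$, where $\Pi\mathbf e=0$ and $w_u\mathbf e=1$. Differentiate and apply $\operatorname{adj}Dq$. Both $\mathsf y'(t)$ and $\operatorname{adj}(Dq)\mathbf e$ equal $v_u+O(t)$, so
$$\det Dq(\mathsf y(t))=g'(t)(1+O(t)). \tag{9}$$

By (1), $q(y)=\tilde O(\theta^k)$. As $\Pi q$ is a submersion, $y=\mathsf y(t)+\tilde O(\theta^k)$ for some $t=t_k\to0$.

The multipliers are bounded, so the left side of (6) is $O(J^{-k})$, and $J^{-1}\le\theta$. Hence $\det Q_y=\tilde O(\theta^k)$. By (9), $t^{n-1}=\tilde O(\theta^k)$, and so
$$|t|+\delta_k=\tilde O(\theta^{k/(n-1)}). \tag{10}$$
The errors in (6) and (8) are therefore $\tilde O(\theta^{\nu k})$.

Taking the Fourier coefficients of $\mu^{\pm1}$ in (6) proves (3). Since $w_uDq(y^*)=0$, we have $w_uq(y)=g(t)+\tilde O(\theta^k\delta_k)=\tilde O(\theta^{\nu k})$. The left side of (8) vanishes, which proves (2). ∎

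For weakly stable orbits, this proof is uniform in smooth families of quadratic tangencies.

*Proof of the Corollary.* Suppose $\lambda\gamma>1$. Then $J^{-1}\le1/\gamma<\lambda=\theta$. By (2) and (3), $\lambda^{-k}w_sA^k$ tends to zero on both $x^*$ and $v_s$. A subsequential limit of these covectors is a nonzero linear form on the leading stable space. It annihilates $\pi_sx^*\ne0$ and $\pi_sv_s$. So that space is a plane, and the two vectors are parallel.

Suppose $\lambda\gamma<1$. Then (2) gives $\gamma^kw_uB^{-k}y^*\to0$, so the leading unstable space is a plane. Hence $J\ge\gamma^2$, and (3) gives $\gamma^kw_uB^{-k}v_u\to0$. Conclude as before. ∎

When $u=1$, put $C_k=\sigma^kw_sA^kv_s$. Then (6) reads
$$(1+o(1))\det(\mu-\mathcal M)=\mu^{s-1}\big(\mu^2-\sigma^kQ_y\,\mu-C_k\big)+\tilde O(\gamma^k\theta^k\delta_k). \tag{11}$$
If the error tends to zero and either polynomial has bounded coefficients, then their coefficients differ by $o(1)$.

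Recall that both roots of $\mu^2-\tau\mu-C$ lie in the open unit disc exactly when
$$|C|<1,\qquad |\tau|<1-C. \tag{12}$$
The non-strict inequalities characterise the closed disc.

## 5. Proof of Theorem 2

If there are infinitely many weakly stable orbits of the given parity, (2) gives $\lambda_1^k\ell_1x_1^*-\sigma^{-k}y^*=o(\theta^k)$ along them. This forces (R1). We may therefore assume (R1) in both directions and restrict to that parity. Then $\theta=\lambda$, $A^k=O(\lambda^k)$ and $C_k\to C$.

Put $y=y^*+t$. The first equation of (1) has a unique solution $x=P(0,y)+O(\lambda^k)$, with the error small in $C^1$. Substituting it reduces (1) to the scalar equation
$$\Phi_k(t):=Q(X_k,y)-Y_k=0.$$
As $t\to0$ and $k\to\infty$, Lemma 1 gives
$$\sigma^kQ_y=\sigma^kq'(y)+E+o(1),\qquad \sigma^k\Phi_k'(t)=\sigma^kQ_y+C-1+o(1). \tag{13}$$

Set $\eta_k=\lambda^{k/(n-1)}$, $t=\eta_k\xi$, $\tilde d=d\operatorname{sgn}\sigma^k$ and $G_k=\sigma^k\Phi_k(0)/\eta_k$. Integrating (13) gives, in $C^1$ on bounded sets of $\xi$,
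$$\sigma^k\eta_k^{-1}\Phi_k(\eta_k\xi)=G_k+(E+C-1)\xi+\tilde d\,\xi^n+o(1). \tag{14}$$
By (11), the characteristic polynomial at a root is $\mu^{s-1}(\mu^2-\tau(\xi)\mu-C)+o(1)$, where
$$\tau(\xi)=E+n\tilde d\,\xi^{n-1}.$$

For weakly stable orbits, (11) bounds $\sigma^kQ_y$. Then (13) bounds $\xi$, and (14) bounds $G_k$.

We now compute $G_k=\operatorname{sgn}(\sigma^k)\lambda^{-\nu k}\Phi_k(0)$. For $n\ge3$ we have $\nu<2$, so Lemma 1(1) and (R1) give
$$\Phi_k(0)=\sum_{i=2}^p\lambda_i^k\ell_ix_i^*+o(\lambda^{\nu k}).$$
For $n=2$, at $t=0$ we have $x=x^*+P_x(0,y^*)A^kx^*+\tilde O(\lambda^{2k})$. Expanding $Q$ to second order in $X_k$ and using Lemma 1(4) gives
$$\Phi_k(0)=\sum_{i=2}^p\lambda_i^k\ell_ix_i^*+\lambda^{2k}\big[k(a_1+b_1)x_1^*y^{*2}+m_0+o(1)\big].$$
The displayed terms have distinct growth rates. So $|G_k|\to\infty$ unless (R2) and (R3) hold, and these conditions are necessary. When they hold, $G_k\to G_\infty$, where $G_\infty=0$ for $n\ge3$ and $G_\infty=m_0\operatorname{sgn}\sigma^k$ for $n=2$.

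Let $h(\xi)=G_\infty+(E+C-1)\xi+\tilde d\xi^n$, so that $h'=\tau+C-1$. A root of $h$ satisfying (12) is simple. It therefore continues to a root of (14), which gives a sink for all large $k$. Conversely, weakly stable orbits accumulate on a root of $h$ satisfying the non-strict form of (12).

It remains to list the roots.

- For $n=2$ the discriminant of $h$ is $\Delta$, and $\tau=1-C\pm\sqrt\Delta$ at the roots.
- For $n\ge3$ the root $0$ has $\tau=E$. The other roots satisfy $\tilde d\xi^{n-1}=1-C-E$ and have $\tau=n(1-C)-(n-1)E$. For these, $|\tau|<1-C$ means $1-C<E<\frac{n+1}{n-1}(1-C)$. In that range a real nonzero root exists exactly when $n$ is even or $\tilde d<0$.

In each case (12) becomes (S), and likewise for the non-strict forms. ∎

## 6. Proof of Theorem 3

### 6.1 The invariant of type (c)

**Lemma 3.** As $y\to y^*$ along the critical curve of $q$,
$$\operatorname{tr}\Big(\frac{y}{q(y)}Dq(y)\Big)\to\tau^*,$$
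uniformly in families of type (c).

*Proof.* Parametrise the curve by $y_c(t)$ with $y_c'(0)=\dot y$. Write $q(y_c(t))=t\beta(t)$, so $\beta(0)=\beta\neq0$. The trace equals $F(t)/t$, where $F=\operatorname{tr}\big(y_c\,\beta(t)^{-1}Dq(y_c)\big)$.

The rank-one map $y^*\beta^{-1}Dq(y^*)$ has image $\mathbb Ry^*$ and kernel $\mathbb Rv_u$. These coincide by radiality, so $F(0)=0$ and the limit is $F'(0)$.

To compute $F'(0)$, use $\operatorname{tr}(\dot y\beta^{-1}Dq)=1$ and $2\beta'(0)=D^2q(\dot y,\dot y)+Dq\,y_c''(0)$. The last term is a real multiple of $\beta$, so it contributes a multiple of $F(0)=0$. What remains is (4). ∎

Thus $\tau^*$ is a continuous function of $y^*$ and the 2-jet of $q$. It is unchanged by constant complex rescalings of the source or target of $q$.

We next describe this 2-jet without a normal chart. The description allows zero stable eigenvalues, which §7 needs. Let $\mathcal Y\neq0$ be a complex linear form with $\mathcal Y\circ L=B\mathcal Y$. Let $\Psi:\mathbb C\to W^u$ be the Poincaré parametrisation, determined by
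$$f(\Psi(y))=\Psi(By),\qquad \mathcal Y\Psi(y)=y+O(|y|^2).$$
It depends smoothly on parameters, since $B,\bar B$ are non-resonant. Let $\phi=\mathcal Y+O(|z|^2)$ be a $C^3$ function with $\phi\circ f-B\phi=O(|z|^3)$.

**Lemma 4.** If $\Psi(y^*)\in W^s$, the 2-jets at $y^*$ of $B^{-j}\phi\circ f^j\circ\Psi$ converge as $j\to\infty$. The limit is independent of $\phi$ and continuous in families. In a normal chart it is the 2-jet of $B^{-m}q$.

*Proof.* No product of two eigenvalues of $L$ equals $B$. So the quadratic part of $\phi$ exists, is unique, and depends continuously on $f$.

Choose $\bar\lambda$ with $\lambda<\bar\lambda<\gamma^{-2}$. At a point $z\in W^s$ we have $f^jz=O(\bar\lambda^j)$, $Df^j=\tilde O(\gamma^j)$ and $D^2f^j=\tilde O(\gamma^{2j})$. Hence, for a $C^3$ function $\mathcal F=O(|z|^3)$, the 2-jet of $B^{-j}\mathcal F\circ f^j$ at $z$ is $\tilde O((\bar\lambda\gamma)^j)$.

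Taking $\mathcal F=\phi\circ f-B\phi$ proves convergence, locally uniformly in families. Taking the difference of two choices of $\phi$ proves independence.

In a normal chart, the resonance relations and $\lambda\gamma^2<1$ give $T_0^u(x,y)=By+O(|x||y|^4)$. So we may take $\phi=y$ and $\Psi(y)=(0,y)$, which proves the last claim. ∎

In particular, $\tau^*$ is independent of the chart and the base points.

### 6.2 Parts 1 and 2

Only finitely many $\tilde O$ estimates are used below, each with exponential room to spare. They therefore hold as needed on one fixed small cube of parameters.

**Step 1: multipliers in types (a) and (b).** Consider an $\mathrm{SR}_k$ orbit with $\delta_k=\tilde O(\theta^k)$. By (10), this includes all weakly stable ones.

Here $\theta=\lambda$ and $\lambda^2\gamma<1$. So the error in (11) is $o(1)$, and (8) gives $\sigma^kw_sA^kx^*=y^*+o(1)$.

Put $\hat\varphi=\varphi+\pi$ in type (a) with $\sigma<0$, and $\hat\varphi=\varphi$ in all other cases. In type (a) we obtain
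$$G(k\hat\varphi)=1+o(1),\qquad C_k=C(k\hat\varphi)+o(1). \tag{15}$$
In type (b), the vector $v_s-cx^*$ lies in the non-leading space, on which $\sigma^kA^k\to0$. Hence
$$C_k=cy^*+o(1). \tag{16}$$

**Step 2: multipliers in type (c).** By Lemma 1(3), the Schur complement in (7) is $Dq(y)-\mu B^{-k}+\tilde O(\lambda^k)$. Since $\lambda\gamma^2<1$,
$$(1+o(1))\det(\mu-\mathcal M)=\mu^s\det\big(\mu-B^kDq(y)\big)+o(1).$$
Also, (1) gives $q(y)=B^{-k}y+o(\gamma^{-2k})$.

Suppose $\det Dq(y)=O(\gamma^{-2k})$. By the last display, this holds for weakly stable orbits. Since $q$ is a fold, we can write $y=y_c+v$, with $y_c$ critical, $v\in\ker Dq(y_c)$ and $v=O(\gamma^{-2k})$. Then
$$q(y_c)=q(y)+O(|v|^2)=B^{-k}y_c+o(\gamma^{-2k}).$$
Thus $y_c/q(y_c)=B^k+o(1)$. Moreover $B^k(Dq(y)-Dq(y_c))=O(\gamma^{-k})$. Lemma 3 now gives $\operatorname{tr}B^kDq(y)=\tau^*+o(1)$, so
$$\det(\mu-\mathcal M)=\mu^s\big(\mu^2-\tau^*\mu+\gamma^{2k}\det Dq(y)\big)+o(1). \tag{17}$$

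Weak stability forces $|C_k|\le1+o(1)$ in types (a) and (b), and $|\tau^*|\le2+o(1)$ in type (c). So (15)–(17) prove part 1.

**Step 3: reduction to one equation.** Assume $\mathcal I(f_0)<1$. Put $\delta^*=0$ in types (a) and (b), and $\delta^*=\tau^*(f_0)^2/4$ in type (c). Consider the system
$$x=P(X_k,y),\qquad \Pi\big(Q(X_k,y)-Y_k\big)=0,\qquad \det Q_y(X_k,y)=\delta^*J^{-k}.$$
It is a $C^1$ perturbation, of size $\tilde O(\theta^k)$, of
$$x=P(0,y),\qquad \Pi q(y)=0,\qquad \det Dq(y)=0.$$
By (9) with $n=2$, the point $(x^*,y^*)$ is a nondegenerate solution of the latter. So the former has a solution within $\tilde O(\theta^k)$ of it, continuous in $\varepsilon$.

This solution is an $\mathrm{SR}_k$ orbit exactly when
$$h_k(\varepsilon):=w_u\big(Q(X_k,y)-Y_k\big)=0.$$
By (8), $h_k=w_sA^kx^*-w_uB^{-k}y^*+\tilde O(\theta^{2k})$. After multiplication by a continuous nonvanishing factor, this has the form
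$$\cos\big(k\hat\varphi(\varepsilon)+\psi(\varepsilon)\big)-\chi(\varepsilon)+O(e^{-\eta k}),\qquad \eta>0. \tag{18}$$
The functions $\psi,\chi$ are $C^1$ and independent of $k$. In type (a), $\chi=1/\max G\in(0,1)$. In the other types, $\chi=0$.

**Step 4: residuality.** Choose a zero $\vartheta_0$ of $\cos(\vartheta+\psi(0))-\chi(0)$. It is simple. In type (a), choose it with $|C(\vartheta_0)|<1$.

Take a short arc around $\vartheta_0$ and shrink the cube. We can arrange that $\cos(\vartheta+\psi)-\chi$ has fixed opposite signs at the ends of the arc. In type (a), we also arrange that $|C|$ is uniformly less than $1$ on the arc.

On any segment parallel to the $\varepsilon_1$-axis, $k\hat\varphi$ sweeps across this arc for all large $k$. By (18), $h_k$ has a zero on the segment at which $k\hat\varphi$ lies in the arc.

The resulting orbit is a sink. In types (a) and (b), $Q_y=0$, and $|C_k|$ is uniformly less than $1$ by (15) or (16), so (11) applies. In type (c), the polynomial (17) is close to $\mu^s(\mu-\tau^*(f_0)/2)^2$.

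Sinks persist under perturbation. So for each $k_0$, the parameters having an $\mathrm{SR}_k$ sink for some $k\ge k_0$ form an open dense set. The intersection over $k_0$ is residual.

**Step 5: Hausdorff dimension.** By the uniform form of (2), a weakly stable $\mathrm{SR}_k$ orbit forces $\cos(k\hat\varphi+\psi)-\chi=O(e^{-\eta k})$. So one of the two functions $k\hat\varphi+\psi\pm\arccos\chi$ lies within $O(e^{-\eta k})$ of $2\pi\mathbb Z$.

Their $\varepsilon_1$-derivatives have size comparable to $k$. On a line, the parameters in question are therefore covered by $O(k)$ intervals of length $O(e^{-\eta k})$. Since $\sum_k ke^{-a\eta k}<\infty$ for every $a>0$, the set covered infinitely often has dimension zero. This proves part 2.

### 6.3 Examples

Take a linear saddle $L$ and an orientation-preserving germ $h$ sending $(0,y^*)$ to $(x^*,0)$. Extend $h$ to a diffeomorphism supported in a thin tube joining these points. Choose the tube to avoid $0$ and all the points $L^j(x^*,0)$ and $L^{-j}(0,y^*)$ with $j\ge1$. Then $f=L\circ h$ has a homoclinic orbit with return maps $L^k\circ h$, and the invariants can be computed from $h$. The same $h$ works for all nearby block diagonal $L$.

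For types (a) and (b), take $x^*=(1,0)$, $y^*=1$ and
$$h(x_1,x_2,1+t)=(1+t/2,\ -x_2,\ 2x_1+t^2).$$
Then $v_s=x^*/2$, $G=2\cos\vartheta$ and $C=\cos\vartheta$. So $\mathcal I=1/2$ in both types.

For type (c), take $x^*=1$, $y^*=(1,0)$ and
$$h(x,1+t,y_2)=(1-t,\ x+t^2,\ y_2).$$
Then $v_u$ is parallel to $y^*$ and $D^2q(\dot y,\cdot)=0$. So $\tau^*=1$ and $\mathcal I=1/2$.

In each case, choose $\lambda,\gamma$ as the type requires and vary $\varphi$. Products with a strong linear contraction give all higher dimensions. This proves part 3. ∎

**Finite multiplicity is needed in Theorem 1.** This follows from the familiar flattening construction. In the plane take $\lambda,\sigma>0$ with $\lambda\sigma<1$, and $h(x,1+t)=(1+t,\ g(t)-x)$. There is a $C^\infty$ function $g$, flat at $0$, equal to $(\sigma^{-k}+\lambda^k)(1+1/k)$ near $t=1/k$ for all large $k$. Then $L^k\circ h$ has a fixed point with $t=1/k$, trace $0$ and determinant $(\lambda\sigma)^k$. These points are sinks, although $\lambda\sigma\ne1$.

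## 7. Proof of Theorem 4

Given $\rho\in\mathbb R$ and $B=\gamma e^{\mathrm i\varphi}$, define $M_1,M_2,\Lambda$ by
$$(z-\rho)(z-B)(z-\bar B)=z^3-M_2z^2+\Lambda z-M_1.$$
Put $M_0=\Lambda^2/4+(1-M_1-M_2)\Lambda/2$. Then $O=\frac\Lambda2(1,1,1)$ is a fixed point of $H$ with multipliers $\rho,B,\bar B$. The Jacobian of $H$ is $M_1=\rho\gamma^2$. We use $(\Lambda,\varphi,\rho)$ as parameters.

Write orbits as $O+(\xi_{j-1},\xi_j,\xi_{j+1})$. An orbit $\xi$ and a tangent orbit $V$ satisfy, with entrywise products,
$$\mathcal L\xi=-\xi^2,\qquad \mathcal LV=-2\xi V,\qquad (\mathcal L\xi)_j=\xi_{j+2}-M_2\xi_{j+1}+\Lambda\xi_j-M_1\xi_{j-1}. \tag{19}$$
Put $e_l=\xi_{2l}$, $o_l=\xi_{2l+1}$, $a_l=V_{2l}$ and $b_l=V_{2l+1}$. Define $(Kv)_l=v_{l+1}+\Lambda v_l$.

**Step 1: the base point.** Take $\rho=0$, $\varphi=\pi/2$, and $\Lambda=\gamma^2=1.67857\ldots$, the positive root of $\Lambda^3+4\Lambda^2=16$. The even and odd entries decouple. Take $o=b=0$ and $e_l=\Lambda t_l$, where $t_{l+1}=-\Lambda t_l(1+t_l)$ is the orbit
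$$t_0=-\tfrac12,\quad t_1=\tfrac\Lambda4,\quad t_2=-1,\quad t_l=0\ \ (l\ge3),\qquad t_{l-1}=\tfrac12\Big(\sqrt{1-4t_l/\Lambda}-1\Big)\ \ (l\le0).$$
It tends to $0$ as $l\to-\infty$, as Step 5 confirms. Put
$$\hat e_l=\prod_{j<l}(1+t_j),\qquad \hat a_l=\prod_{j<l}(1+2t_j).$$
Then $e_l=e_\infty(-\Lambda)^l\hat e_l$ for a constant $e_\infty\ne0$. The sequence $a_l=e_\infty(-\Lambda)^l\hat a_l$ solves the tangent equation and vanishes for $l\geq1$.

**Step 2: continuation of the tangency.** Use the norm $\sup_j\kappa^{|j|}|\xi_j|$, with $\sqrt\gamma<\kappa<\gamma$. On the corresponding spaces of even or odd entries, $K$ is invertible because $\kappa^2<\Lambda$.

At the base point, $\mathcal A=\mathcal L+2\xi$ acts as $K$ on odd entries and as $K+2e$ on even entries. It is therefore Fredholm of index zero. Its kernel is spanned by $V$. Its range is annihilated by the functional $w$ on even entries given by
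$$w_l=0\ \ (l<0),\qquad w_0=1,\qquad w_l=-\frac{w_{l-1}}{\Lambda(1+2t_l)}\ \ (l\ge1).$$
Direct calculation gives
$$w(a^2)=a_0^2\ne0,\qquad w(e)=\frac1\Lambda-\frac12-\frac\Lambda2\ne0.$$

Add to (19) the normalisation that $V_0$ keeps its base value. The linearisation of this system in $(\xi,V,\Lambda)$ is
$$\big(\mathcal A\dot\xi+\dot\Lambda\xi,\ \ \mathcal A\dot V+2V\dot\xi+\dot\Lambda V,\ \ \dot V_0\big).$$
It has index zero. If it vanishes, applying $w$ to the first component gives $\dot\Lambda=0$, so $\dot\xi\in\mathbb RV$. Applying $w$ to the second gives $\dot\xi=0$, and then $\dot V=0$.

So the linearisation is invertible, and $(\xi,V,\Lambda)$ continues analytically in $(\varphi,\rho)$. For $\rho\ne0$ this solution is a homoclinic tangency.

**Step 3: the radial condition.** The linear form $\mathcal Y_j=\xi_{j+1}-(\rho+\bar B)\xi_j+\rho\bar B\xi_{j-1}$ satisfies $\mathcal Y_{j+1}=B\mathcal Y_j-\xi_j^2$. Hence $y^*=\lim_{j\to-\infty}B^{-j}\mathcal Y_j=S/B$. Likewise $v_u$ is a real multiple of $S'/B$. Here
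$$S=\sum_jB^{-j}\xi_j^2,\qquad S'=2\sum_jB^{-j}\xi_jV_j.$$
These sums are analytic in the parameters because $\kappa^2>\gamma$. The tangency is $u$-radial exactly when
$$\mathcal R(\varphi,\rho):=\operatorname{Im}(S'\bar S)=0.$$

At the base point,
$$(-\Lambda)^{-l}e_l^2=\Lambda e_\infty(\hat e_{l+1}-\hat e_l),\qquad 2(-\Lambda)^{-l}e_la_l=\Lambda e_\infty(\hat a_{l+1}-\hat a_l). \tag{20}$$
So $S=S'=S_0:=-\Lambda e_\infty\neq0$ there, and $\mathcal R=0$.

At the base point, $\partial_\varphi\mathcal L$ maps even entries to odd entries. By the linearisation in Step 2, only $o$ and $b$ then change to first order in $\varphi$. They enter $S$ and $S'$ quadratically. So $\partial_\varphi\mathcal R$ is found by differentiating $B^{-j}$ alone. Using (20) and summing by parts,
$$\partial_\varphi\mathcal R(\pi/2,0)=-2S_0^2\,\Sigma_1,\qquad \Sigma_1=\sum_l(\hat a_l-\hat e_l). \tag{21}$$

**Step 4: dependence on $\rho$.** Set $\varphi=\pi/2$, so $M_2=\rho$ and $M_1=\rho\Lambda$. With $v^-_l=v_{l-1}$, the equations (19) become
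$$K(e-\rho o^-)=-e^2,\quad K(o-\rho e)=-o^2,\quad K(a-\rho b^-)=-2ea,\quad K(b-\rho a)=-2ob.$$
Let $\alpha=\rho+O(\rho^2)$ solve $\alpha-\alpha^2=\rho$. Subtract $\alpha^2$ times the first equation from the second, and $\alpha^2$ times the third from the fourth:
$$K(o-\alpha e+\alpha^2\rho\,o^-)=-(o+\alpha e)(o-\alpha e),$$
$$K(b-\alpha a+\alpha^2\rho\,b^-)=-2o(b-\alpha a)-2\alpha a(o-\alpha e).$$
Since $K$ is invertible and $o,b=O(\rho)$, it follows that
$$o=\alpha e-\rho^4e^-+O(\rho^5),\qquad b=\alpha a-\rho^4a^-+O(\rho^5).$$

Write $\langle v\rangle=\sum_l(-\Lambda)^{-l}v_l$. Since $B=\mathrm i\gamma$,
$$\gamma\mathcal R=\langle2ea\rangle\langle o^2\rangle-\langle e^2\rangle\langle2ob\rangle=2S_0\,\rho^5\,\langle ea^-+ae^--ee^-\rangle+O(\rho^6).$$
The terms in $\alpha^2$ have cancelled exactly, and the last bracket may be evaluated at the base point. After shifting the index, it equals
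$$\Lambda e_\infty\sum_lt_l\big[(2+3t_l)\hat a_l-(1+t_l)\hat e_l\big].$$
Both $\sum2t_l\hat a_l$ and $\sum t_l\hat e_l$ telescope to $-1$. Therefore
$$\mathcal R(\pi/2,\rho)=-2\gamma^{-1}S_0^2\,\Sigma_2\,\rho^5+O(\rho^6),\qquad \Sigma_2=\sum_lt_l^2(3\hat a_l-\hat e_l). \tag{22}$$

**Step 5: both sums are negative.** The recursion of Step 1 gives the following values, with errors below $10^{-4}$. All terms with $l\ge3$ vanish.

| $l$ | $t_l$ | $\hat e_l/\hat e_{-6}$ | $\hat a_l/\hat a_{-6}$ |
|---|---|---|---|
| −6 | −0.0209 | 1 | 1 |
| −5 | 0.0344 | 0.9791 | 0.9582 |
| −4 | −0.0597 | 1.0127 | 1.0240 |
| −3 | 0.0942 | 0.9523 | 0.9018 |
| −2 | −0.1730 | 1.0420 | 1.0717 |
| −1 | 0.2402 | 0.8617 | 0.7008 |
| 0 | −0.5 | 1.0687 | 1.0375 |
| 1 | 0.4196 | 0.5343 | 0 |
| 2 | −1 | 0.7586 | 0 |

The last two columns have sums $>8.20$ and $<6.70$ respectively. With weights $t_l^2$, their sums are $>1.21$ and $<0.346$.

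The inverse branch preserves $[-0.021,0.021]$. On this interval $|t_{l-1}|=|t_l|/(\Lambda(1+t_{l-1}))\le0.61|t_l|$. So for $l\le-6$,
$$s_l:=\sum_{j<l}|t_j|\le0.033\cdot0.61^{-6-l}.$$
For these $l$ it follows that
$$\hat e_l\ge0.967,\qquad 0<\hat a_l\le e^{0.066}<1.07,\qquad |\hat a_l-\hat e_l|\le1.07\,s_l.$$
In particular $\sum_{l<-6}|\hat a_l-\hat e_l|<0.06$ and $\sum_{l<-6}t_l^2<0.001$. Hence
$$\Sigma_1<1.07\cdot6.70-0.967\cdot8.20+0.06<0,\qquad \Sigma_2<3\cdot1.07\cdot0.347-0.967\cdot1.21<0.$$

By (21) and (22), the equation $\mathcal R=0$ defines an analytic curve
$$\varphi(\rho)=\frac\pi2-\frac{\Sigma_2}{\gamma\Sigma_1}\,\rho^5+O(\rho^6).$$
Thus $\varphi'(\rho)\ne0$ for all small $\rho\ne0$.

**Step 6: the invariant.** We compute the jet of Lemma 4 at the base point. Let $\psi$ be the Poincaré function of $\xi\mapsto-\Lambda\xi-\xi^2$, so that
$$\psi(-\Lambda v)=-\Lambda\psi(v)-\psi(v)^2,\qquad \psi(0)=0,\quad \psi'(0)=1.$$
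The point $\Psi(v'+\mathrm i\gamma v)$ has the orbit $e_l=\psi((-\Lambda)^lv)$, $o_l=\psi((-\Lambda)^lv')$. Near $O$ we may take $\phi=\psi^{-1}(\xi_{j+1})+\mathrm i\gamma\,\psi^{-1}(\xi_j)$, which satisfies $\phi\circ H=B\phi$ exactly.

The jet is therefore that of a product map
$$v'+\mathrm i\gamma v\ \mapsto\ v'+\mathrm i\gamma\,\hat q(v)\qquad\text{at }y^*=\mathrm i\gamma e_\infty.$$
The orbit $t_l$ meets the critical point $-\frac12$ exactly once, so $\hat q$ has a nondegenerate critical point at $e_\infty$. The jet is thus a fold with $D^2q(\dot y,\cdot)=0$, and (4) gives $\tau^*=1$.

By Lemma 4, for small $\rho\ne0$ on the curve, the tangency is quadratic and $\tau^*$ is close to $1$. It is $u$-radial, and $|\rho|\gamma^2<1$. So it has type (c), with $\mathcal I<1$. Since $\varphi'(\rho)\neq0$, Theorem 3(2) applies near every such $\rho$. A locally residual subset of an interval is residual, which completes the proof. ∎
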